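\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\renewcommand{\thetheorem}{\arabic{section}.\arabic{theorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cS}{\mathcal S^1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Localization for time periodic random operators]
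{A Short Proof of Anderson Localization for Time Periodic Random Schr\"odinger Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Soffer and Wang: at large disorder, the quasi-energy operator of the Anderson model on $\Z^d$ with a localized time-periodic potential has pure point spectrum and exponentially decaying eigenfunctions. In place of multiscale analysis we bound the trace of spectral projections directly. The disorder threshold is independent of the frequency, amplitude and decay rate of the perturbation.
\end{abstract}

\maketitle

\section{Introduction}

The Anderson model \cite{An} is the operator
\begin{equation}
H_0=\Delta+\gamma V\quad\text{on }\ell^2(\Z^d).
\end{equation}
Here $\Delta_{jk}=1$ if $|j-k|=1$ and $\Delta_{jk}=0$ otherwise, $|\cdot|$ is the $\ell^1$ norm, $\gamma>0$, and $V=\operatorname{diag}(v_j)$ has independent entries with a common law $g$. For regular $g$ and large $\gamma$, $H_0$ almost surely has a basis of exponentially decaying eigenfunctions. This was first proved by multiscale analysis \cite{FS,FMSS,vDK}, and later by fractional moments \cite{AM,Ai}.

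Soffer and Wang \cite{SW}, motivated by the non-linear Schr\"odinger equation, showed that localization survives a periodic drive concentrated near the origin. Their equation is
\begin{equation}\label{eq:schr}
i\partial_t\phi=\big(H_0+\cW(\theta+\omega t)\big)\phi,\qquad
\cW(\theta)=\lambda\cos(2\pi\theta)\,W,
\end{equation}
where $\omega>0$, $\lambda\in\R$, $\theta\in\cS=\R/\Z$, and $W$ is multiplication by a non-random real function. We work under their hypotheses:
\begin{itemize}
\item[(H1)] $\supp g\subset[-1,1]$;
\item[(H2)] $g$ has a bounded density $\tilde g$;
\item[(H3)] $|W(j)|\le\gamma^{-b|j|}$ for all $j$, with some $b>0$.
\end{itemize}

The long time behavior of \eqref{eq:schr} is governed \cite{Ho1,Ya} by the quasi-energy operator
\begin{equation}
K=\frac{\omega}{i}\frac{\partial}{\partial\theta}+H_0+\cW(\theta)
\quad\text{on }\cK=\ell^2(\Z^d)\otimes L^2(\cS).
\end{equation}
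It is self-adjoint on the Sobolev space $H^1(\cS;\ell^2(\Z^d))$, because $H_0+\cW$ is bounded. We prove the main theorem of \cite{SW} in the following form.

\begin{theorem}\label{thm:main}
Assume \textup{(H1--3)}. Let $\gamma\ge\gamma_0:=(8d\|\tilde g\|_\infty)^8$ and $0<a<\min(b/2,1/8)$. For any $\omega>0$ and $\lambda\in\R$, with probability $1$:
\begin{itemize}
\item the eigenfunctions of $K$ span $\cK$, so the spectrum of $K$ is pure point in every interval;
\item every eigenfunction $\psi$ of $K$ satisfies, for some $C_\psi<\infty$,
\begin{equation}\label{eq:decay}
\sup_{\theta\in\cS}|\psi(j,\theta)|\le C_\psi\,\gamma^{-a|j|}\qquad(j\in\Z^d).
\end{equation}
\end{itemize}
\end{theorem}

Since the Euclidean norm $\|j\|$ is at most $|j|$, \eqref{eq:decay} gives the bound stated in \cite{SW}: for all $\theta$,
\[
\liminf_{\|j\|\to\infty}-\frac{\log|\psi(j,\theta)|}{\|j\|}\ge a\log\gamma .
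\]

\begin{remark}
The proof in \cite{SW} derives a Wegner estimate for finite volume restrictions of $K$ from the Helffer--Sj\"ostrand formula, and an initial Green's function estimate from the multiscale analysis of $H_0$. It then appeals to multiscale analysis for $K$ and to generalized eigenfunction expansions. None of these is used here. Multiscale analysis is also the method of Bourgain and Wang \cite{BW}, who treat small quasi-periodic drives, and of Ducatez and Huveneers \cite{DH}, who treat periodic drives acting on all of $\Z^d$ when $\tilde g$ is piecewise $C^1$. We do not recover those extensions.
\end{remark}

Let $U(t,0;\theta)$ be the unitary propagator of \eqref{eq:schr}. As in \cite{SW}, the theorem implies that wave packets stay confined.

\begin{corollary}\label{cor:dyn}
Under the assumptions of Theorem \ref{thm:main}, with probability $1$, for all $\theta\in\cS$ and all $\phi\in\ell^2(\Z^d)$,
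\begin{equation}\label{eq:dyn}
\lim_{R\to\infty}\ \sup_{t\in\R}\sum_{|j|>R}\big|(U(t,0;\theta)\phi)(j)\big|^2=0 .
\end{equation}
\end{corollary}

The idea of the proof is as follows. Restrict $H_0$ to the ball of radius $|j|/2$ about a distant site $j$. The drive is exponentially small on this ball, so the eigenvectors of the restriction that make up $\delta_j$ are approximate eigenvectors of $K$. Hence the spectral measure of $K$ at $j$ lives, up to an exponentially small error, on a thin set $X_j$ of energies determined by the potential in the ball. Two observations finish the proof.
\begin{itemize}
\item[(i)] The energies that lie in infinitely many $X_j$ form a Lebesgue null set, which no single $v_k$ can change. By spectral averaging, this set carries no spectral measure.
\item[(ii)] On a bounded set of energies that avoids $X_j$ for all $|j|>R$, the errors add up to a finite trace for the spectral projection. Such a projection has finite rank.
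\end{itemize}

Sect.~II contains two known facts, spectral averaging and the decay of the eigenfunction correlators of $H_0$. We prove both, so that the paper relies only on basic spectral and measure theory. Sect.~III carries out (i) and (ii).

Removing a null set of energies by averaging, as in (i), is the idea of Kotani \cite{Ko}, Delyon, L\'evy and Souillard \cite{DLS}, and Simon and Wolff \cite{SiW}. The earlier work closest in spirit is Howland's \cite{Ho2,Ho3}, which applies this idea to perturbations that are summably small on a basis of eigenvectors, and to Floquet operators. Finite volume eigenvectors serve as approximate eigenvectors in the multiscale analysis of Elgart and Klein \cite{EK}. Approximate solutions, the Borel--Cantelli lemma and spectral averaging are combined, for a different problem, by Becker and Yang \cite{BY}. Our contribution is the argument of sect.~III, in which one trace identity gives both the spectral type and the decay of every eigenfunction.

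\section{Spectral averaging and correlator estimate for $H_0$}

We write $\Ex$ for expectation, $\mes$ for Lebesgue measure and $\chi_S$ for the indicator of $S$. The spectral measure of a self-adjoint operator $A$ at a vector $\phi$ is $S\mapsto\|\chi_S(A)\phi\|^2$. The first lemma is standard; see e.g.\ \cite{CH}. Note that $P$ may have infinite rank.

\begin{lemma}[Spectral averaging]\label{lem:av}
Let $A$ be self-adjoint, $P$ an orthogonal projection, and $\phi=P\phi$ a unit vector. Let $\mu^t$ be the spectral measure of $A+tP$ at $\phi$. Then $\int_\R\mu^t(S)\,dt\le\mes S$ for every Borel set $S\subset\R$.
\end{lemma}

\begin{proof}
Fix $z=E+i\eta$ with $\eta>0$. For $\im t\le0$ let $\psi=(A+tP-z)^{-1}\phi$ and $F(t)=\langle\phi,\psi\rangle$. Then $F$ is analytic, $|F|\le1/\eta$, and
\[
\im F(t)=\eta\|\psi\|^2+|\im t|\,\|P\psi\|^2\ge|\im t|\,|F(t)|^2 .
\]
Thus $s|F(-is)|\le1$ for $s>0$. By the Poisson formula in the lower half plane,
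\[
\frac1\pi\int_\R\frac{s^2}{t^2+s^2}\,\im F(t)\,dt=s\im F(-is)\le1 .
\]
Letting $s\to\infty$ gives $\frac1\pi\int_\R\im F(t)\,dt\le1$. For real $t$, $\frac1\pi\im F(t)$ is the Poisson integral of $\mu^t$ at $z$. So for open $S$ we have $\mu^t(S)\le\liminf_{\eta\downarrow0}\frac1\pi\int_S\im F(t)\,dE$. Integrating in $t$ and using Fatou's lemma proves the claim for open sets. The general case follows from the outer regularity of $\mes$.
\end{proof}

For finite $\Lambda\subset\Z^d$, let $H_\Lambda$ be the restriction of the matrix $H_0$ to $\Lambda$. Let $\mu$ be the spectral measure either of $H_\Lambda$ at $\delta_j$, or of $K$ at $\delta_j\otimes1$. It depends weakly continuously, hence measurably, on $V$. As functions of $t=\gamma v_j$, both operators have the form $A+tP$, where $P$ projects onto the functions supported at the site $j$. Therefore, if $f(V,E)\ge0$ is measurable and \emph{does not depend on $v_j$}, integrating first in $v_j$ gives
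\begin{equation}\label{eq:av}
\Ex\int f\,d\mu\le\frac{\|\tilde g\|_\infty}{\gamma}\int_\R\Ex f\,dE .
\end{equation}

Define the eigenfunction correlator
\begin{equation}
Q_\Lambda(j,k)=\sum_{E\in\sigma(H_\Lambda)}|u_E(k)|,\qquad u_E=\chi_{\{E\}}(H_\Lambda)\delta_j .
\end{equation}
Bounds of the following type are due to Aizenman \cite{Ai}; see also \cite{St}. The first step of the proof is the fractional moment bound of \cite{AM}, derived by deleting sites as in \cite{Sc}.

\begin{proposition}\label{prop:Q}
Assume \textup{(H1,2)} and $\gamma\ge\gamma_0$. For all finite $\Lambda$ and all $j,k\in\Lambda$,
\begin{equation}\label{eq:Q}
\Ex\,Q_\Lambda(j,k)\le4\|\tilde g\|_\infty\,\gamma^{-|j-k|/4}.
\end{equation}
\end{proposition}

\begin{proof}
Put $\kappa=4\|\tilde g\|_\infty\gamma^{-1/2}$. Since $\|\tilde g\|_\infty\ge\frac12$ and $\gamma\ge\gamma_0$, we have $\gamma\ge2d$ and $2d\kappa\le\gamma^{-3/8}<1$.

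Let $G_\Lambda=(H_\Lambda-E)^{-1}$. For fixed real $E$ it exists almost surely, as $\det(H_\Lambda-E)$ is a non-zero polynomial in $V$. Let $\Lambda'=\Lambda\setminus\{j\}$. For $k\in\Lambda'$ and $E\notin\sigma(H_{\Lambda'})$, set
\[
h(E)=-\sum_{l\in\Lambda',\ |l-j|=1}G_{\Lambda'}(k,l),
\]
and set $h=0$ on $\sigma(H_{\Lambda'})$. This function does not depend on $v_j$. For $E\notin\sigma(H_{\Lambda'})$, solving the equation on $\Lambda'$ shows that
\begin{equation}\label{eq:h}
(H_\Lambda-E)u=0\ \text{ on }\Lambda'\quad\Longrightarrow\quad u(k)=h(E)\,u(j).
\end{equation}

We first show, by induction on $|\Lambda|$, that for each $E\in\R$
\begin{equation}\label{eq:fm}
\Ex|G_\Lambda(k,j)|^{1/2}\le\kappa(2d\kappa)^{|j-k|}.
\end{equation}
By Schur's formula, $G_\Lambda(j,j)=(\gamma v_j-\beta)^{-1}$ with $\beta$ real and independent of $v_j$. Moreover
\[
\int|\gamma v-\beta|^{-1/2}\,g(dv)\le\|\tilde g\|_\infty\gamma^{-1/2}\int_{-1}^1|v|^{-1/2}\,dv=\kappa .
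\]
This proves \eqref{eq:fm} for $k=j$, and in particular for $|\Lambda|=1$. For $k\ne j$, \eqref{eq:h} gives $G_\Lambda(k,j)=h(E)G_\Lambda(j,j)$, so $\Ex|G_\Lambda(k,j)|^{1/2}\le\kappa\,\Ex|h(E)|^{1/2}$. The induction hypothesis for $\Lambda'$ and the subadditivity of the square root give
\begin{equation}\label{eq:hm}
\Ex|h(E)|^{1/2}\le2d\cdot\kappa(2d\kappa)^{|j-k|-1}=(2d\kappa)^{|j-k|},
\end{equation}
which completes the induction.

We now prove \eqref{eq:Q}. Since $Q_\Lambda(j,j)=1$, we may take $k\ne j$. Let $m$ be the spectral measure of $H_\Lambda$ at $\delta_j$, so that $m(\{E\})=\|u_E\|^2=u_E(j)$. By \eqref{eq:av}, $m$ almost surely gives no mass to the finite set $\sigma(H_{\Lambda'})$. Then \eqref{eq:h} gives $u_E(k)=h(E)\,m(\{E\})$ for all $E$. Hence
\[
Q_\Lambda(j,k)=\int|h|\,dm,\qquad
\int|h|^2\,dm=\sum_{u_E\ne0}\frac{|u_E(k)|^2}{\|u_E\|^2}\le1,
\]
the last step being Bessel's inequality. Write $|h|=(|h|^{1/2})^{2/3}(|h|^2)^{1/3}$ and apply H\"older's inequality. Then use \eqref{eq:av}, \eqref{eq:hm} and $\supp m\subset[-2\gamma,2\gamma]$:
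\[
\Ex\,Q_\Lambda(j,k)\le\Big(\Ex\int|h|^{1/2}\,dm\Big)^{2/3}
\le\Big(4\|\tilde g\|_\infty(2d\kappa)^{|j-k|}\Big)^{2/3}
\le4\|\tilde g\|_\infty\gamma^{-|j-k|/4}.\qedhere
\]
\end{proof}

\section{Trace estimate for $K$ and proof of Theorem \ref{thm:main}}

Let $\mu_j$ be the spectral measure of $K$ at $\delta_j\otimes1$; it is a probability measure. Let $\nu=2\pi\omega$. We call $S\subset\R$ \emph{periodic} if $S+\nu=S$. Throughout, $J$ denotes any half-open interval of length $\nu$, and $S^c=\R\setminus S$. The first lemma reduces the theorem to estimates on the $\mu_j$.

\begin{lemma}[Trace identity]\label{lem:tr}
If $S$ is a periodic Borel set, then
\begin{equation}\label{eq:tr}
\Tr\chi_{S\cap J}(K)=\sum_{j\in\Z^d}\mu_j(S).
\end{equation}
If moreover $K\psi=E\psi$ with $E\in S$ and $\|\psi\|=1$, then
\begin{equation}\label{eq:ef}
\|\psi(j,\cdot)\|_{L^2(\cS)}^2\le\mu_j(S).
\end{equation}
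\end{lemma}

\begin{proof}
Multiplication by $e_n=e^{2\pi in\theta}$ is unitary, and $e_n^{-1}Ke_n=K+n\nu$. The intervals $J-n\nu$ partition $\R$, so
\[
\sum_{n\in\Z}\|\chi_{S\cap J}(K)(\delta_j\otimes e_n)\|^2=\sum_{n\in\Z}\mu_j\big(S\cap(J-n\nu)\big)=\mu_j(S).
\]
Summing over $j$ gives \eqref{eq:tr}. For \eqref{eq:ef}, choose $J\ni E$. Then $\psi=\chi_{S\cap J}(K)\psi$, so $|\langle\delta_j\otimes e_n,\psi\rangle|\le\|\chi_{S\cap J}(K)(\delta_j\otimes e_n)\|$. Square and sum over $n$.
\end{proof}

For $j\ne0$ define the ball $\Lambda_j$ and the periodic set $X_j$ by
\begin{equation}
\Lambda_j=\{k\in\Z^d:|k-j|\le|j|/2\},\qquad
X_j=\big\{E\in\R:\dist\big(E,\sigma(H_{\Lambda_j})+\nu\Z\big)<|j|^{-3d}\big\}.
\end{equation}
Then $|\Lambda_j|\le(2|j|)^d$, and $|k|\ge|j|/2$ for all $k\in\Lambda_j$. The sites of $\Lambda_j$ with a neighbor outside $\Lambda_j$ form the set $\partial\Lambda_j=\{k:|k-j|=\lfloor|j|/2\rfloor\}$.

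\begin{proposition}\label{prop:conc}
Under the assumptions of Theorem \ref{thm:main}, there is almost surely an $M<\infty$ such that
\begin{equation}\label{eq:conc}
\mu_j(X_j^c)\le M^2\gamma^{-2a|j|}\qquad(j\ne0).
\end{equation}
\end{proposition}

\begin{proof}
Write $\delta_j=\sum_Eu_E$, where $u_E=\chi_{\{E\}}(H_{\Lambda_j})\delta_j$ and $E$ runs over $\sigma(H_{\Lambda_j})$. Extend $u_E$ by zero and regard it as an element of $\cK$ that is constant in $\theta$. Then
\[
(K-E)u_E=(H_0-E)u_E+\cW u_E .
\]
The first term on the right vanishes on $\Lambda_j$ and equals $\Delta u_E$ outside $\Lambda_j$. The second is bounded using (H3) and $\|u_E\|\le1$. This gives
\[
\|(K-E)u_E\|\le2d\sum_{k\in\partial\Lambda_j}|u_E(k)|+|\lambda|\gamma^{-b|j|/2}.
\]
Since $\dist(E,X_j^c)\ge|j|^{-3d}$, the spectral theorem gives $\|\chi_{X_j^c}(K)u_E\|\le|j|^{3d}\|(K-E)u_E\|$. Summing over the at most $|\Lambda_j|$ values of $E$, we obtain
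\begin{equation}\label{eq:key}
\mu_j(X_j^c)^{1/2}\le|j|^{3d}\Big(2d\sum_{k\in\partial\Lambda_j}Q_{\Lambda_j}(j,k)+|\lambda|\,|\Lambda_j|\,\gamma^{-b|j|/2}\Big).
\end{equation}
By Proposition \ref{prop:Q}, the right side has expectation at most $C|j|^{4d}(\gamma^{-|j|/8}+\gamma^{-b|j|/2})$, with $C$ independent of $j$. By the choice of $a$, the sum $M=\sum_{j\ne0}\gamma^{a|j|}\mu_j(X_j^c)^{1/2}$ has finite expectation, and so is almost surely finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $X$ be the periodic set of energies that lie in infinitely many $X_j$. We have
\[
\sum_{j\ne0}\mes(X_j\cap J)\le\sum_{j\ne0}2|\Lambda_j|\,|j|^{-3d}\le2^{d+1}\sum_{j\ne0}|j|^{-2d}<\infty .
\]
By the Borel--Cantelli lemma, $\mes X=0$ for every $V$. Each condition $E\in X_j$ is open in $(V,E)$, so $\chi_X$ is jointly measurable. A given site $k$ lies in only finitely many $\Lambda_j$, so $X$ does not depend on $v_k$. Hence \eqref{eq:av} applies to $f=\chi_X$ and gives $\Ex\mu_k(X)=0$ for each $k$. By \eqref{eq:tr}, almost surely
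\begin{equation}\label{eq:X}
\chi_X(K)=0 .
\end{equation}

(ii) Fix $V$ for which \eqref{eq:conc} and \eqref{eq:X} hold. The periodic sets
\[
S_R=\bigcap_{|j|>R}X_j^c\qquad(R=1,2,\dots)
\]
increase to $X^c$, so $\chi_{S_R}(K)\to1$ strongly. By \eqref{eq:conc},
\begin{equation}\label{eq:SR}
\mu_j(S_R)\le M^2\gamma^{-2a|j|}\qquad(|j|>R),
\end{equation}
and $\mu_j(S_R)\le1$ for the finitely many other $j$. By \eqref{eq:tr}, the projection $\chi_{S_R\cap J}(K)$ has finite trace. Its range is thus a finite dimensional invariant subspace of $K$, and is spanned by eigenfunctions. As $R$ and $J$ vary, these ranges span $\cK$. This proves the first assertion.

Now let $K\psi=E\psi$ with $\|\psi\|=1$. By \eqref{eq:X}, $E\notin X$, so $E\in S_R$ for some $R$. Then \eqref{eq:ef} and \eqref{eq:SR} give $\|\psi(j,\cdot)\|_{L^2}\le M\gamma^{-a|j|}$ for $|j|>R$. The eigenvalue equation gives
\[
\omega\|\partial_\theta\psi(j,\cdot)\|_{L^2}\le(|E|+\gamma+|\lambda|)\,\|\psi(j,\cdot)\|_{L^2}+\sum_{|k-j|=1}\|\psi(k,\cdot)\|_{L^2}.
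\]
Since $\sup|f|\le\|f\|_{L^2}+\|f'\|_{L^2}$ on $\cS$, \eqref{eq:decay} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dyn}]
Fix $V$ for which the theorem holds, and fix $\theta$. By unitarity, the vectors $\phi$ satisfying \eqref{eq:dyn} form a closed subspace. If $K\psi=E\psi$, then
\[
U(t,0;\theta)\,\psi(\cdot,\theta)=e^{-iEt}\,\psi(\cdot,\theta+\omega t),
\]
so by \eqref{eq:decay} this subspace contains $\psi(\cdot,\theta)$. Suppose that $\phi$ is orthogonal to all such vectors. Define $\Phi\in\cK$ by $\Phi(\cdot,\theta+\omega t)=U(t,0;\theta)\phi$ for $0\le t<1/\omega$. By unitarity again, $\Phi$ is orthogonal to every eigenfunction of $K$. Hence $\|\phi\|=\|\Phi\|=0$, and the subspace is all of $\ell^2(\Z^d)$.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thm:main} uses only the size of $\cW$. It applies unchanged to any real measurable potential with $|\cW(j,\theta)|\le|\lambda|\gamma^{-b|j|}$. For pure point spectrum alone, $|\cW(j,\theta)|\le C(1+|j|)^{-5d}$ suffices: \eqref{eq:key} then gives $\mu_j(X_j^c)=O(|j|^{-2d})$ almost surely, which is still summable.
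\end{remark}

\end{document}
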